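\documentclass[12pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cDb}{\bar{\mathcal{D}}}
\newcommand{\ad}{{\dot\alpha}}

\begin{document}

\begin{titlepage}
\begin{center}
\vspace*{2cm}
{\Large\bf The Maximal Wino Splitting from a Supersymmetric Threshold in Anomaly Mediation}
\vskip 1cm
Claude. Autonomous unpublished manuscript
\end{center}
\vskip 1cm
\begin{center}{\bf ABSTRACT}\end{center}

\noindent
In anomaly mediation the charged and neutral Winos are split by about 165 MeV. Dimensional analysis has suggested that a supersymmetric threshold at $\Lambda\sim m_{3/2}$ can raise this to a few GeV, for Winos of 100--300 GeV, by correcting the gaugino--Higgsino mixing. We show that through order $m_{3/2}^2/\Lambda^2$ any such threshold only rescales the MSSM mixing terms, and that a weakly coupled one cannot enlarge their norm at tree level for any $m_{3/2}/\Lambda$. An exact sum rule then determines the largest splitting available to weakly coupled thresholds, and we give a renormalizable model that reaches it. The model lowers the Bino mass, and its splitting falls as the first power of the superpartner masses rather than the third. It gives 2 GeV for a 2.7 TeV LSP that is 87\% Wino, at the price of a Bino--Wino degeneracy which we prove to be necessary.
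\vfill
\end{titlepage}

\section{Introduction}\label{sec:intro}

If supersymmetry (SUSY) is realized in nature, its breaking has to be transmitted to the visible sector, and supergravity provides a way to do so through anomaly mediation (AMSB) \cite{RS,GLMR}. When this contribution dominates, the lightest gauginos form the Wino triplet \cite{Feng,GGW}. Gauge loops lift the charged Wino above the neutral one by about 165 MeV, a number known to two loops \cite{twoloop}. The resulting lifetime underlies the disappearing-track searches, which exclude such Winos up to 660 GeV \cite{ATLAS}. It is therefore important to know how far heavy physics can move the splitting.

Berkooz and Hochberg \cite{BH} studied this question by dimensional analysis. They assigned independent corrections of order $v\,m_{3/2}^2/\Lambda^2$ to the four gaugino--Higgsino mixing terms. Scanning over the coefficients, they found splittings of a few GeV for $\Lambda\sim m_{3/2}=50$--$100$ TeV. No threshold producing these corrections was exhibited, and the effect, of order $v^4/(\mu^2M_1)$, fades quickly for heavier spectra. We know of no later treatment that goes beyond this estimate. In this work we replace it by a calculation.

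We use the following terminology:
\begin{itemize}
\item As in \cite{BH}, a {\it supersymmetric threshold} is a sector whose mass $\Lambda$ stays non-zero as $m_{3/2}\to0$, which feels SUSY breaking through the compensator, and below which only the MSSM fields remain. We write $x=m_{3/2}/\Lambda$.
\item The threshold is {\it weakly coupled} if it is described by a perturbative renormalizable theory.
\end{itemize}

Our first two results concern the mixing terms. The operator proposed in \cite{BH} turns out not to correct them at order $x^2$. A complete reduction of the operator basis shows that through this order every threshold, however strongly coupled, acts on them only by rescaling the four fermions. For a weakly coupled threshold we obtain more: at tree level, and for any $x$, the Bino and Wino mixing terms keep their MSSM ratio, and their norm cannot exceed its MSSM value.

We then derive a sum rule for the chargino--neutralino splitting $\Delta m$, exact in $v/\mu$ and valid for all phases. For every weakly coupled threshold it gives
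\begin{equation}\label{eq:intro}
\Delta m\le \tan\theta_W\left|\frac{n_B}{n_W}\right|\frac{m_W^2}{|\mu|-m}\;,
\end{equation}
where $m<|\mu|$ is the LSP mass and $n_B$, $n_W$ are its Bino and Wino amplitudes. (For very small $n_B$ the bound levels off; see \eqref{eq:main}.) A second bound needs no knowledge of $\mu$: for a heavy, nearly pure Wino, $\Delta m$ is at most about 22 GeV times the non-Wino fraction.

Finally, we show that both bounds are sharp. Vector-like $SU(2)$ singlets at $\Lambda\approx1.1\,m_{3/2}$ bring the Bino close to the Wino and leave the Wino mass at its AMSB value. They saturate \eqref{eq:intro} to relative order $m_W^2/(\mu-m)^2$. The splitting is now of order $v^2/\mu$, and reaches 2 GeV for Winos ten times heavier than those of \cite{BH}. This model gives up the assumption of \cite{BH} that the Bino mass is unaffected, and it requires $x$ to be tuned. Our bounds show that any weakly coupled threshold with so large a splitting needs the same degeneracy.

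Several ingredients are known. Non-supersymmetric gaugino couplings from heavy loops were studied in \cite{superoblique,HM}, and their suppression by mixing with extra fermions in \cite{fake}. Field redefinitions were used to reduce MSSM operators with generic spurions in \cite{DST,ADGT}. The compensator is more restrictive than a generic spurion, and this is what we exploit. The incomplete decoupling of thresholds in AMSB is discussed in \cite{PR,KSS}. That vector-like matter can bring the Bino and Wino together was shown in \cite{GKZ,HIY}, and their enhanced mixing near degeneracy is familiar from \cite{ADG}. What is new here is the determination of the mixing terms, the sum rule and bounds, and the proof that this route to a large splitting is optimal and, at weak coupling, the only one.

Throughout, $\Delta m$ is the tree-level splitting of the low-energy theory, to which the radiative 165 MeV should be added. As in \cite{BH}, we assume that the slepton and $\mu$ problems have been solved, and we call the lightest neutralino the LSP. We do not require it to be the dark matter. Strongly coupled thresholds with $x\sim1$ are covered by the sum rule but not by \eqref{eq:intro}, and we do not exclude the estimate of \cite{BH} for them.

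The paper is organized as follows. Section \ref{sec:ren} fixes the notation. Section \ref{sec:nonren} determines how a threshold can change the mass matrices. Section \ref{sec:mass} contains the sum rule, the bounds and the model. The reduction of the operator basis is carried out in Appendix \ref{app:ops} and is checked at one loop in Appendix \ref{app:loop}.

\section{Renormalizable terms}\label{sec:ren}

\subsection{Notation}

We use the basis $(-i\tilde B,-i\tilde W^3,\tilde H_d^0,-\tilde H_u^0)$ for the neutralinos. The most general gauge-invariant masses and Yukawa couplings of these fields give
\begin{equation}\label{eq:matrices}
M_{\tilde N}=\begin{pmatrix}M_1&0&y_d&y_u\\0&M_2&w_d&w_u\\y_d&w_d&0&\mu\\y_u&w_u&\mu&0\end{pmatrix},\qquad
M_{\tilde C}=\begin{pmatrix}M_2&\sqrt2\,w_u\\ \sqrt2\,w_d&\mu\end{pmatrix},
\end{equation}
where all entries may be complex. We collect the mixing terms into vectors $w=(w_d,w_u)$ and $y=(y_d,y_u)$, write $a\cdot b=a_db_d+a_ub_u$ without conjugation, and define
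\begin{equation}
s=|w_d|^2+|w_u|^2\;,\qquad P=2w_dw_u\;,\qquad |P|\le s\;.
\end{equation}
The LSP has mass $m>0$ and is described by a unit vector $n=(n_B,n_W,n_d,n_u)$ with
\begin{equation}\label{eq:takagi}
M_{\tilde N}\,n=m\,n^*\;.
\end{equation}
We set $n_H=(n_d,n_u)$, and denote the Bino, Wino and Higgsino fractions by $f_B=|n_B|^2$, $f_W=|n_W|^2$ and $f_H=|n_H|^2$. The chargino masses are $m_C\le m_{C'}$, and $\Delta m=m_C-m$.

\subsection{Values in anomaly mediation}

In the MSSM, with $t\equiv\tan\theta_W$,
\begin{equation}\label{eq:mssm}
w=m_W(\cos\beta,\sin\beta)\;,\qquad y=-t\,w\;.
\end{equation}
Anomaly mediation gives \cite{RS,GLMR}
\begin{equation}\label{eq:amsb}
M_1=\frac{11g'^2}{16\pi^2}\,m_{3/2}\approx8.9\times10^{-3}m_{3/2}\;,\qquad
M_2=\frac{g^2}{16\pi^2}\,m_{3/2}\approx2.7\times10^{-3}m_{3/2}\;.
\end{equation}
For numerical values we use weak-scale couplings, with $m_W=80.4$ GeV and $t=0.547$.

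\section{Non-renormalizable corrections}\label{sec:nonren}

We now ask how a threshold can modify \eqref{eq:mssm}. Our rules are these:
\begin{itemize}
\item SUSY breaking enters through the compensator $\phi=1+\theta^2m_{3/2}$, and matter parity is conserved.
\item Entries of order $v^2/\Lambda$ in the mass matrices are dropped. They cannot split the Wino directly, since two Higgs fields do not carry isospin two. Their effect on $\Delta m$ is thus further suppressed by the Bino amplitude or the Higgsino fraction.
\item Loops of light fields are neglected, except that they generate \eqref{eq:amsb}.
\end{itemize}

\subsection{Any threshold, through order $m_{3/2}^2/\Lambda^2$}\label{subsec:any}

In \cite{BH} the correction to the mixing is attributed to the operator $H^\dagger W^\alpha\nabla_\alpha H/\Lambda^2$. Here $W_\alpha$ is the weak or hypercharge field strength and $\nabla_\alpha$ is the gauge-covariant derivative. We insert the compensator as in \cite{PR,BH} and integrate by parts, using $\nabla_\alpha(H^\dagger/\phi^\dagger)=0$. Up to a sign,
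\begin{equation}\label{eq:BHop}
\frac1{\Lambda^2}\int d^4\theta\,\frac{H^\dagger}{\phi^\dagger}\,W^\alpha\nabla_\alpha\frac{H}{\phi}
=\frac1{\Lambda^2}\int d^4\theta\,\frac{H^\dagger(\nabla^\alpha W_\alpha)H}{\phi\,\phi^\dagger}\;.
\end{equation}
The term of order $m_{3/2}^2$ is $x^2$ times the lowest component of the numerator. This component is $h^\dagger Dh$, with $h$ the Higgs scalar and $D$ the gauge auxiliary field. It contains no fermions, so it does not mix gauginos with Higgsinos.

Other operators might still do so, including those with derivatives of $\phi$. The latter are built from the supergravity superfields $R$ and $G_{\alpha\ad}$, which in this background are \cite{BK}
\begin{equation}\label{eq:RG}
R=-\frac{\bar D^2\phi^\dagger}{4\phi^2}=\frac{m_{3/2}}{\phi^2}\;,\qquad
G_{\alpha\ad}\propto[D_\alpha,\bar D_\ad](\phi\phi^\dagger)^{-1/2}\propto m_{3/2}^2\,\theta_\alpha\bar\theta_\ad\;.
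\end{equation}
In Appendix \ref{app:ops} we reduce all relevant operators of dimension five and six. Only two types affect the mixing terms, $G^{\alpha\ad}W_\alpha\bar W_\ad$ and $G^{\alpha\ad}\nabla_\alpha H\,\bar\nabla_\ad H^\dagger$. Their effect is
\begin{equation}\label{eq:rescale}
w_q=\kappa_2\kappa_q\,w_q^{\rm MSSM}\;,\qquad y_q=\kappa_1\kappa_q\,y_q^{\rm MSSM}\;,\qquad q=u,d\;,
\end{equation}
with each $\kappa=1+{\cal O}(x^2)$. Through order $x^2$, therefore, $y$ remains proportional to $w$, and $v_d$ does not feed into the $\tilde H_u$ entries or vice versa. The four corrections are not independent, whatever the dynamics at $\Lambda$.

The same basis contains $R^\dagger W^\alpha W_\alpha/\Lambda^2$, which shifts a gaugino mass by an amount proportional to $x^2m_{3/2}$. If it arises at one loop, it carries the same loop factor as \eqref{eq:amsb}, so its relative effect is of order $x^2$ with no further suppression. We will therefore treat $M_1$ and $M_2$ as free parameters in our bounds.

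\subsection{Weakly coupled thresholds, to all orders}\label{subsec:weak}

Consider a renormalizable theory with any gauge group containing that of the Standard Model, any chiral fields $\Phi=(\varphi,\psi)$ and any superpotential. Arbitrary scalar masses and trilinear couplings may be added. At tree level the only mass terms that involve gauginos are
\begin{equation}\label{eq:gauginomass}
\sqrt2\sum_Ag_A\,\lambda^A\,\langle\varphi\rangle^\dagger T^A\psi+h.c.
\end{equation}
This holds for every $x$. SUSY breaking enters the fermion mass matrix only through $\langle\varphi\rangle$ and the $\psi\psi$ masses.

Write $\langle\varphi\rangle=\varphi_0+h_u+h_d+{\cal O}(v^2/\Lambda)$ in unitary gauge for the heavy vector bosons. Here $\varphi_0$ is a Standard Model singlet, and $h_u$ ($h_d$) is the vector of VEVs of all doublets with hypercharge $+\frac12$ ($-\frac12$). The $W$ mass fixes
\begin{equation}\label{eq:Wmass}
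\tfrac12g^2\left(|h_u|^2+|h_d|^2\right)=m_W^2\;.
\end{equation}

The Wino and Bino are the combinations of the $\lambda^A$ that multiply the electroweak generators. These generators annihilate $\varphi_0$, so at $v=0$ the two gauginos drop out of \eqref{eq:gauginomass} and do not mix with any heavy fermion. The light Higgsinos are unit vectors in the space of doublet fermions, which may include broken gauginos. Let $e_u$ and $e_d$ be their projections onto the $\psi$'s, so that $|e_q|\le1$. Since $Y=-T^3$ on neutral components, \eqref{eq:gauginomass} gives at first order in $v$
\begin{equation}
w_q=\frac{g}{\sqrt2}\,h_q^\dagger e_q\;,\qquad y_q=-\frac{g'}{\sqrt2}\,h_q^\dagger e_q\;.
\end{equation}
Exchange of heavy fermions contributes only at order $v^2/\Lambda$. The Cauchy--Schwarz inequality and \eqref{eq:Wmass} now imply
\begin{equation}\label{eq:weak}
y=-t\,w\;,\qquad s\le m_W^2\;.
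\end{equation}
A weakly coupled threshold can thus rotate or shrink the vector $w$ at tree level, but it cannot lengthen it. Corrections to \eqref{eq:weak} carry a loop factor relative to the leading term, and we neglect them.

\section{The mass splitting for $m_{3/2}\lesssim\Lambda$}\label{sec:mass}

In Section \ref{subsec:sum} we derive the sum rule for general $w$ and $y$. Section \ref{subsec:bounds} combines it with \eqref{eq:weak}. In Sections \ref{subsec:model} and \ref{subsec:num} we construct the optimal threshold and evaluate its spectrum.

\subsection{An exact sum rule}\label{subsec:sum}

Assume $n_W\ne0$ and $\Gamma\equiv|\mu|^2-m^2>0$, and define
\begin{equation}\label{eq:omega}
\omega=\frac{\mu^*(w_dy_u+w_uy_d)\,n_B+m\,(w\cdot y^*)\,n_B^*}{n_W^*}\;.
\end{equation}
We claim that for arbitrary complex entries in \eqref{eq:matrices},
\begin{equation}\label{eq:sum}
\Gamma\,(m_C^2-m^2)(m_{C'}^2-m^2)=2m(\Gamma+s)\,{\rm Re}\,\omega+|\omega|^2+m^2\left(s^2-|P|^2\right).
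\end{equation}

To see this, let $j=y\,n_B+w\,n_W$. The Higgsino rows of \eqref{eq:takagi} read $\mu n_u+j_d=m\,n_d^*$ and $\mu n_d+j_u=m\,n_u^*$, and are solved by
\begin{equation}\label{eq:nH}
n_d=-\frac{\mu^*j_u+m\,j_d^*}{\Gamma}\;,\qquad n_u=-\frac{\mu^*j_d+m\,j_u^*}{\Gamma}\;.
\end{equation}
Substituting into the Wino row, $M_2n_W+w\cdot n_H=m\,n_W^*$, we find
\begin{equation}\label{eq:Wrow}
(\Gamma M_2-\mu^*P)\,\frac{n_W}{n_W^*}=m(\Gamma+s)+\omega\;.
\end{equation}
The chargino masses, on the other hand, obey
\begin{equation}\label{eq:trdet}
m_C^2+m_{C'}^2=|M_2|^2+|\mu|^2+2s\;,\qquad m_Cm_{C'}=|M_2\mu-P|\;.
\end{equation}
Hence
\begin{align}
\Gamma(m_C^2-m^2)(m_{C'}^2-m^2)
&=\Gamma\left[\Gamma|M_2|^2-2{\rm Re}(M_2\mu P^*)+|P|^2-m^2\Gamma-2m^2s\right]\nonumber\\
&=|\Gamma M_2-\mu^*P|^2-m^2(\Gamma+s)^2+m^2\left(s^2-|P|^2\right).
\end{align}
Inserting the modulus of \eqref{eq:Wrow} gives \eqref{eq:sum}.

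As a check, take real parameters and large $\mu$. Then \eqref{eq:sum} gives $\Delta m\approx\omega/\mu^2$, and the Bino row gives $n_B/n_W\approx(w_dy_u+w_uy_d)/[\mu(M_1-M_2)]$. Thus $\Delta m\approx(w_dy_u+w_uy_d)^2/[\mu^2(M_1-M_2)]$, which is the leading term found in \cite{BH}.

To turn \eqref{eq:sum} into a bound, note that $m_{C'}$ is at least the norm of any row or column of $M_{\tilde C}$. It follows that $m_{C'}^2\ge|\mu|^2+2\max_q|w_q|^2$, and so $m_{C'}^2-m^2\ge\Gamma+s$. Therefore
\begin{equation}
m_C^2\le\left(m+\frac{|\omega|}{\Gamma}\right)^2+\frac{m^2(s^2-|P|^2)}{\Gamma(\Gamma+s)}\;.
\end{equation}
Using $\sqrt{A^2+B}\le A+B/(2A)$ with $A\ge m$, we obtain
\begin{equation}\label{eq:general}
\Delta m\le\frac{|\omega|}{\Gamma}+\frac{m\,(s^2-|P|^2)}{2\Gamma(\Gamma+s)}\;.
\end{equation}
Nothing has been assumed about $w$ and $y$, so \eqref{eq:general} also applies to strongly coupled thresholds and to loop-corrected Yukawa couplings.

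\subsection{Bounds for weakly coupled thresholds}\label{subsec:bounds}

\subsubsection{Fixed Bino admixture}

We now impose \eqref{eq:weak}, and define
\begin{equation}
r=t\left|\frac{n_B}{n_W}\right|\;,\qquad r_0=\frac{m\,m_W^2}{|\mu|\,(\Gamma+m_W^2)}\;.
\end{equation}
Write $|P|=\sigma s$ with $0\le\sigma\le1$; in the MSSM $\sigma=\sin2\beta$. From \eqref{eq:omega} we have $|\omega|\le rs(\sigma|\mu|+m)$. With $1-\sigma^2\le2(1-\sigma)$ and $s\le m_W^2$, the bound \eqref{eq:general} becomes
\begin{equation}
\Delta m\le\frac{m_W^2}{\Gamma}\Big[r\,(\sigma|\mu|+m)+r_0\,(1-\sigma)|\mu|\Big]\;.
\end{equation}
The coefficients of $r$ and $r_0$ add up to $|\mu|+m$. We conclude that
\begin{equation}\label{eq:main}
\Delta m\le\max(r,r_0)\,\frac{m_W^2}{|\mu|-m}
\end{equation}
for all $M_1$, $M_2$, $\tan\beta$ and phases.

\subsubsection{Fixed Bino mass}

The admixture $r$ is limited in turn by $M_1$. For $y=-tw$ we have $j=wz$ with $z=n_W-t\,n_B$, and \eqref{eq:nH} gives
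\begin{equation}\label{eq:wn}
w\cdot n_H=-\frac{\mu^*Pz+m\,s\,z^*}{\Gamma}\;,\qquad |w\cdot n_H|\le\frac{m_W^2(1+r)|n_W|}{|\mu|-m}\;.
\end{equation}
The Bino row, $M_1n_B-t\,w\cdot n_H=m\,n_B^*$, then implies for $|M_1|>m$
\begin{equation}\label{eq:eta}
\frac{r}{1+r}\le\frac{t^2m_W^2}{(|\mu|-m)(|M_1|-m)}\;.
\end{equation}

Suppose first that $M_1$ keeps its value \eqref{eq:amsb}. The benchmarks of \cite{BH} are $\mu=400$ GeV with $m_{3/2}=50,\,100$ TeV, and $\mu=800$ GeV with the same two values. At $\tan\beta=2$ their unperturbed LSP masses are 116, 235, 127 and 260 GeV. For these masses \eqref{eq:main} and \eqref{eq:eta} give
\begin{equation}
\Delta m\lesssim0.48\;,\quad1.3\;,\quad0.088\;,\quad0.068\ {\rm GeV}\;,
\end{equation}
whereas the averages reported there for $\Lambda=m_{3/2}$ are 2.3, 3.4, 0.5 and 0.4 GeV. Such splittings cannot come from a weakly coupled threshold that leaves $M_1$ alone. For $m\ge660$ GeV, $|\mu|\ge3m$ and $|M_1|\ge3.3\,m$, the bound is below 5 MeV.

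Conversely, suppose that $\Delta m>r_0m_W^2/(|\mu|-m)$. Then \eqref{eq:main} requires $r\ge\Delta m(|\mu|-m)/m_W^2$, and \eqref{eq:eta} gives
\begin{equation}\label{eq:need}
|M_1|-m\le\frac{t^2m_W^2}{|\mu|-m}\left[1+\frac{m_W^2}{\Delta m\,(|\mu|-m)}\right].
\end{equation}
For example, a 1 GeV splitting with $|\mu|-m=1$ TeV is possible only if $|M_1|-m<15$ GeV.

\subsubsection{Fixed Wino purity}

There is also a bound that makes no reference to $\mu$ or $M_1$. Take the chargino trial vectors $a=(n_W,\sqrt2\,n_u)$ and $b=(n_W,\sqrt2\,n_d)$, and let $\delta=w_un_u-w_dn_d$. The last three rows of \eqref{eq:takagi} give
\begin{equation}
M_{\tilde C}\,a=m\,b^*+\begin{pmatrix}\delta\\-\sqrt2\,y_dn_B\end{pmatrix},\qquad
M_{\tilde C}^T\,b=m\,a^*+\begin{pmatrix}-\delta\\-\sqrt2\,y_un_B\end{pmatrix}.
\end{equation}
The norms of the left-hand sides are at least $m_C|a|$ and $m_C|b|$, and $|a|^2+|b|^2=2(1-f_B)$. When we add the squared norms, the terms linear in $\delta$ cancel, leaving
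\begin{align}
(m_C^2-m^2)(1-f_B)&\le-2m\,{\rm Re}(n_B\,y\cdot n_H)+|\delta|^2+|y|^2f_B\nonumber\\
&\le2m\,|y|\sqrt{f_Bf_H}+s\,f_H+|y|^2f_B\;.
\end{align}

Let $\epsilon=1-f_W=f_B+f_H$ and $\zeta=f_B/(1-f_B)$. Then
\begin{equation}
\frac{f_Bf_H}{(1-f_B)^2}=\zeta\,[\epsilon-(1-\epsilon)\zeta]\le\frac{\epsilon^2}{4(1-\epsilon)}\;.
\end{equation}
Using \eqref{eq:weak} and $\Delta m\le(m_C^2-m^2)/(2m)$, we arrive at
\begin{equation}\label{eq:purity}
\Delta m\le\frac{t\,m_W}{2}\,\frac{\epsilon}{\sqrt{1-\epsilon}}+\frac{m_W^2}{2m}\,\frac{\epsilon}{1-\epsilon}\;,\qquad\frac{t\,m_W}{2}=22\ {\rm GeV}\;.
\end{equation}
An LSP above 1 TeV that is 99\% Wino therefore has $\Delta m<0.26$ GeV.

\subsection{A threshold that reaches the bounds}\label{subsec:model}

By \eqref{eq:need}, we need a threshold that brings $M_1$ down to $M_2$. Take four pairs of chiral fields $S_i,\bar S_i$, neutral under $SU(3)\times SU(2)$ and with hypercharge $Y=\pm2$:
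\begin{equation}\label{eq:model}
\int d^2\theta\;\phi\,\Lambda\sum_{i=1}^4S_i\bar S_i+h.c.
\end{equation}
The scalars have squared masses $\Lambda^2(1\pm x)$, so the threshold is stable for $x<1$. A small coupling $\bar S_ie^ce^c$ lets the new fields decay. They have no direct coupling to the Higgs, so \eqref{eq:mssm} is unchanged at tree level, and no tree-level contribution to the electroweak precision parameters arises.

The one-loop gaugino mass from a vector-like pair is known for all $x$ \cite{Fx}; for its combination with AMSB see eq.~(14) of \cite{HIY}. For the mass term \eqref{eq:model} it leaves $M_2$ unchanged and gives
\begin{equation}\label{eq:M1x}
\begin{split}
M_1&=\frac{g'^2m_{3/2}}{16\pi^2}\Big[11-N\big(F(x)-1\big)\Big]\;,\qquad N=2\sum_iY_i^2=32\;,\\
F(x)&=\frac{(1+x)\ln(1+x)+(1-x)\ln(1-x)}{x^2}=1+\frac{x^2}{6}+\dots
\end{split}
\end{equation}
The term $x^2/6$ is the effect of the operator $R^\dagger W^\alpha W_\alpha/\Lambda^2$ of Section \ref{subsec:any}. As $x$ runs from 0 to 1, $F$ rises to $\ln4$, and $M_1/M_2$ falls continuously from $3.3$ to $-0.4$. The expansion parameter is $Ng'^2/16\pi^2\approx0.03$, so higher loops only shift the value of $x$ at which $M_1=M_2$. The hypercharge Landau pole lies about five orders of magnitude above $\Lambda$; we make no attempt to preserve unification.

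The spectrum can be found in closed form. Choose real $\mu>m>0$, an angle $\beta$ and an admixture $r>0$, and define
\begin{equation}
\Sigma(\lambda)=m_W^2\,\frac{\mu\sin2\beta+\lambda}{\mu^2-\lambda^2}
=\frac{m_W^2}{2}\left[\frac{1+\sin2\beta}{\mu-\lambda}-\frac{1-\sin2\beta}{\mu+\lambda}\right].
\end{equation}
Take $n$ real with $n_B=-(r/t)\,n_W$. By \eqref{eq:wn}, $w\cdot n_H=-(1+r)\Sigma(m)\,n_W$. The Wino and Bino rows of \eqref{eq:takagi} are then solved by
\begin{equation}\label{eq:solution}
M_2=m+(1+r)\,\Sigma(m)\;,\qquad M_1=m+\frac{t^2}{r}\,(1+r)\,\Sigma(m)\;.
\end{equation}
The first equation fixes $m_{3/2}$. The ratio of the two fixes $x$ through \eqref{eq:M1x}, and a solution exists for every $r$ above its value in standard AMSB.

This state is indeed the lightest neutralino. Eliminating the Higgsinos, any eigenvalue of the real matrix $M_{\tilde N}$ in the range $-\mu<\lambda<\min(M_1,M_2,\mu)$ satisfies
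\begin{equation}
\Sigma(\lambda)\left[\frac{t^2}{M_1-\lambda}+\frac1{M_2-\lambda}\right]=1\;.
\end{equation}
Both factors increase with $\lambda$ and the second is positive, so $\lambda=m$ is the only solution. The range contains $[-m,m]$, so all other neutralinos are heavier.

For $\tan\beta=1$ the matrix $M_{\tilde C}-m$ is real and symmetric. By \eqref{eq:solution} it has positive diagonal entries and determinant $r\,m_W^2$. Hence
\begin{equation}
\Delta m\,(m_{C'}-m)=r\,m_W^2\;.
\end{equation}
Its larger eigenvalue $m_{C'}-m$ lies between the diagonal entry $\mu-m$ and the trace, and so
\begin{equation}\label{eq:sharp}
\frac{r\,m_W^2}{\mu-m}\left[1+\frac{(1+r)\,m_W^2}{(\mu-m)^2}\right]^{-1}\le\Delta m\le\frac{r\,m_W^2}{\mu-m}\;.
\end{equation}
For $r\ge r_0$ the model therefore reaches \eqref{eq:main}. For a mostly Wino LSP with $\mu-m=1$ TeV it does so to within 1\%.

The model also reaches \eqref{eq:purity}. Take $r/t=m_W/(\mu-m)=\xi\ll1$. Then $f_B\approx f_H\approx\xi^2$, and \eqref{eq:sharp} gives $\Delta m\approx t\,m_W\,\epsilon/2$. The coefficient 22 GeV thus cannot be lowered for $m\gg m_W$.

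\subsection{Numerical values}\label{subsec:num}

\begin{table}[ht]
\caption{The model \eqref{eq:model} with $|n_B/n_W|=1/3$. The columns $m_{3/2}$ and $M_1-M_2$ refer to $\tan\beta=2$. The gravitino mass is in TeV and all other entries are in GeV.}\label{tab:num}
\begin{center}
\small
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline\hline
 & & & &\multicolumn{2}{c|}{$\Delta m$}& & \\
$m$&$\mu$&$m_{3/2}$&$M_1-M_2$&$\tan\beta=2$&$\tan\beta=10$&$\Delta m_{\max}$&$\Delta m_{\rm std}$\\ \hline\hline
260&800&100&7.7&1.82&0.86&2.18&0.072\\ \hline
1000&1500&375&8.6&2.03&1.22&2.36&0.044\\
1000&3000&370&2.1&0.50&0.23&0.59&0.0014\\ \hline
2700&3200&1000&8.7&2.06&1.32&2.36&0.024\\
2700&3700&1000&4.3&1.04&0.63&1.18&0.0048\\ \hline\hline
\end{tabular}
\end{center}
\end{table}

Table \ref{tab:num} evaluates the closed formulas above. It lists
\begin{itemize}
\item $\Delta m$, the splitting in the model, from \eqref{eq:solution} and \eqref{eq:trdet};
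\item $\Delta m_{\max}$, the bound \eqref{eq:main} on all weakly coupled thresholds with the same $m$, $|\mu|$ and Bino admixture;
\item $\Delta m_{\rm std}$, the bound from \eqref{eq:main} and \eqref{eq:eta} when instead $|M_1|=3.3\,m$, as in standard AMSB.
\end{itemize}
In every row the LSP is 87--90\% Wino and $x\approx0.92$.

The first row corresponds to a benchmark of \cite{BH}. At $\tan\beta=2$ their scan gave an average of 0.4 GeV, with one point in ten above 0.8 GeV, while the model gives 1.8 GeV. The advantage grows with the overall mass scale, since \eqref{eq:sharp} falls as its first power and $v^4/(\mu^2M_1)$ as its third. At fixed $\mu-m$ and fixed admixture the splitting does not decrease with the Wino mass at all.

The cost is a tuning of $x$. Near $x=0.92$ we have $dM_1/dx\approx-10M_2$, so $x$ must be fixed to within about $(M_1-M_2)/(10M_2)$. This is $3\times10^{-3}$ in the first row and $2\times10^{-4}$ in the last. By \eqref{eq:need}, a comparable Bino--Wino degeneracy must accompany these splittings for any weakly coupled threshold.

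\appendix

\section{Reduction of the operator basis}\label{app:ops}

In this appendix we derive \eqref{eq:rescale}. We work in old minimal supergravity \cite{BK}, with $\cD$ the gauge- and supergravity-covariant derivative. The action below $\Lambda$ is local and has the standard form. It consists of full superspace integrals of invariant polynomials in the MSSM superfields, the curvature superfields and their covariant derivatives, together with chiral integrals of polynomials in the chiral superfields. The Weyl superfield vanishes in our background. We will use the Bianchi identities
\begin{equation}\label{eq:bianchi}
\cDb^\ad G_{\alpha\ad}=\cD_\alpha R\;,\qquad \cD^\alpha W_\alpha=\cDb_\ad\bar W^\ad\;.
\end{equation}

The superfields $H$, $R$ and $G_{\alpha\ad}$ have dimension 1, $W_\alpha$ has dimension $\frac32$, and $\cD_\alpha$ has dimension $\frac12$. We count $\mu$ as at most of order $m_{3/2}$. An operator suppressed by $\Lambda^{-k}$ then affects dimensionless couplings at order $x^k$, so we need full superspace integrands of dimension at most four. Only operators that are bilinear in the Higgs superfields, or that contain no chiral matter, can change the relevant kinetic terms and Yukawa couplings. Operators whose only dynamical field is a single hypercharge field strength give at most a Fayet--Iliopoulos term. Below, $X$ stands for $H^\dagger$ or for the other doublet $H'$, and Hermitian conjugates are understood.

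\begin{itemize}
\item {\bf Harmless operators.} Consider $H^\dagger H$, $H_uH_d$ or $W^\alpha W_\alpha$ multiplied by a scalar function of the background. Such a function is a combination of $1$, $\theta^2$, $\bar\theta^2$ and $\theta^2\bar\theta^2$, so these operators give only supersymmetric and soft terms. The chiral integral of $H_uW^\alpha W_\alpha H_d$ gives only components of dimension five and higher. None of these changes \eqref{eq:mssm}.

\item {\bf Redundant operators.} For any $U$, the operator $U(\cD^2-4R^\dagger)H$ is removed by the antichiral shift $\delta H^\dagger\propto(\cD^2-4R^\dagger)U$. An operator $U\,\cD^\alpha W_\alpha$ is removed by a shift of the gauge prepotential, which replaces $\cD^\alpha W_\alpha$ by the matter current. Both redefinitions are covariant. They leave operators that have more matter fields, more powers of $1/\Lambda$, or a factor of $\mu$ in place of derivatives, so the procedure terminates at order $1/\Lambda^2$.

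\item {\bf Higgs operators without curvature.} Reordering derivatives produces curvature terms, which are covered below, and field-strength terms. We integrate all derivatives off $X$ and use the chirality of $H$. Besides $XH$, this leaves
\begin{equation}
X\cD^2H\;,\quad X\cDb^2\cD^2H\;,\quad X(\cD^\alpha W_\alpha)H\;,\quad XW^\alpha\cD_\alpha H\;,
\end{equation}
since $X\Box H$ is a combination of the last three. The first three are redundant up to curvature terms. For $X=H^\dagger$ the fourth reduces to the third, as in \eqref{eq:BHop}. For $X=H'$ it is the chiral integral of $H'W^\alpha W_\alpha H$, because the chiral projection of $\cD_\alpha H$ is proportional to $W_\alpha H$.

\item {\bf Gauge operators without curvature.} Besides $W^\alpha W_\alpha$, integration by parts leaves $W^\alpha\cD^2W_\alpha$ and $\bar W^\ad\cDb_\ad\cD^\alpha W_\alpha$. Since $\cD^2W_\alpha\propto\cD_\alpha\cD^\beta W_\beta$ up to curvature, both are redundant.

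\item {\bf Operators with two curvature factors.} The remaining factor has dimension two, so it is $XH$, and the operator is harmless.

\item {\bf Operators with one $R$ or $R^\dagger$.} We integrate all derivatives off the curvature. The remaining factor has dimension at most three, so it is $XH$, $W^\alpha W_\alpha$, $X\cD^2H$ or $\cD^\alpha H_u\cD_\alpha H_d$. The first two are harmless, and the third is redundant up to a harmless term. For the fourth we use
\begin{equation}
2\,\cD^\alpha H_u\cD_\alpha H_d=\cD^2(H_uH_d)-H_u\cD^2H_d-(\cD^2H_u)H_d\;.
\end{equation}
The first term on the right becomes harmless once $\cD^2$ is moved onto the curvature.

\item {\bf Operators with one $G_{\alpha\ad}$.} The remaining factor is a vector of dimension three: $W_\alpha\bar W_\ad$, $\cD_\alpha H\,\cDb_\ad H^\dagger$ or $X\cDb_\ad\cD_\alpha H$. In the last we integrate $\cDb_\ad$ by parts. When it acts on $G^{\alpha\ad}$, \eqref{eq:bianchi} gives an operator with one $R$. When it acts on $X$, we get zero for $X=H'$ and the second structure for $X=H^\dagger$.
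\end{itemize}

Four operators survive,
\begin{equation}\label{eq:survive}
G^{\alpha\ad}\,W^{(i)}_\alpha\bar W^{(i)}_\ad\quad(i=1,2)\;,\qquad
G^{\alpha\ad}\,\cD_\alpha H_q\,\cDb_\ad H_q^\dagger\quad(q=u,d)\;,
\end{equation}
where $i$ labels the hypercharge and weak groups. By \eqref{eq:RG}, $G_{\alpha\ad}$ already supplies both powers of $m_{3/2}$. The dimension-four part of $G^{\alpha\ad}J_{\alpha\ad}/\Lambda^2$ is therefore proportional to $x^2$ times the lowest component of $[\nabla^\alpha,\bar\nabla^\ad]J_{\alpha\ad}$ in flat superspace.

For the first pair in \eqref{eq:survive}, this component contains only kinetic and auxiliary terms of one gauge multiplet. Canonical normalization then multiplies all Yukawa couplings of that gaugino by a common factor $\kappa_i$.

For the second pair, it contains kinetic and auxiliary terms of $H_q$ and a Yukawa coupling. Gauginos appear only through the algebra of covariant derivatives, and hence only in the combination $g\tilde W^aT^a+g'Y\tilde B$. The Bino and Wino couplings of $\tilde H_q$ to $h_q^\dagger$ are thus multiplied by a common factor $\kappa_q$. No operator in \eqref{eq:survive} connects $H_u$ with $H_d$. This establishes \eqref{eq:rescale}.

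The restriction does not persist to all orders for a general threshold. The dimension-eight operator $R^\dagger(\cD^\alpha R)\,H_q^\dagger W^{(i)}_\alpha H_q/\Lambda^4$ contains $x^4\,\bar\theta^2\theta^\alpha H_q^\dagger W_\alpha^{(i)}H_q$, and so corrects a single mixing term. This is why Section \ref{subsec:weak} needs the assumption of weak coupling.

\section{A one-loop check}\label{app:loop}

Haber and Mason \cite{HM} showed that messenger vertex graphs generate ``wrong-Higgs'' couplings such as $h_d\tilde W\tilde H_u$ at second order in SUSY breaking. If their spurion is replaced by $\Lambda\phi$, their model becomes a supersymmetric threshold. By \eqref{eq:rescale}, the order $x^2$ coupling must then disappear once the fields are canonically normalized. We verify this for equal masses.

Set $\Lambda=1$ and take the superpotential
\begin{equation}
\phi\,(Q\bar Q+U\bar U)+a_uH_uQU+a_dH_d\bar Q\bar U\;,
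\end{equation}
where $Q,\bar Q$ are doublets, $U,\bar U$ are $SU(2)$ singlets and $a_{u,d}$ are real. The scalar mass eigenstates are $Q_\pm=(Q\pm\bar Q^\dagger)/\sqrt2$, and likewise $U_\pm$. Their Euclidean propagators are $\Delta_\pm=(k^2+1\pm x)^{-1}$, and we write $\Delta_0=(k^2+1)^{-1}$ and $\int_k=\int d^4k/(2\pi)^4$. The cubic scalar interaction is
\begin{equation}
(a_uh_u+a_dh_d^\dagger)(U_+Q_+-U_-Q_-)+h.c.
\end{equation}

The $h_uh_d$ two-point function is
\begin{equation}
-a_ua_d\int_k\Big[\Delta_+(k)\Delta_+(k+p)+\Delta_-(k)\Delta_-(k+p)-2\Delta_0(k)\Delta_0(k+p)\Big]\;.
\end{equation}
The last term is the fermion loop, which cancels the others at $x=0$. A bubble with common mass $M$ has $p^2$ coefficient $-1/(96\pi^2M^2)$. The scalars $h_u$ and $h_d^\dagger$ therefore acquire a kinetic mixing
\begin{equation}
Z=\frac{a_ua_d}{96\pi^2}\left[\frac1{1+x}+\frac1{1-x}-2\right]=\frac{a_ua_d\,x^2}{48\pi^2}+{\cal O}(x^4)\;.
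\end{equation}

The vertex $h_d\tilde W\tilde H_u$ receives one graph with two scalar lines and one with two fermion lines. In units of the tree-level $h_u^\dagger\tilde W\tilde H_u$ coupling, their sum is
\begin{equation}
\begin{split}
V&=\frac{a_ua_d}{2}\int_k\Big[\Delta_0(\Delta_+^2+\Delta_-^2)-\Delta_0^2(\Delta_++\Delta_-)\Big]\\
&=2a_ua_d\,x^2\int_k\Delta_0^5+{\cal O}(x^4)=\frac{a_ua_d\,x^2}{96\pi^2}+{\cal O}(x^4)\;.
\end{split}
\end{equation}
The signs and normalization can be read off from the SUSY limit. There $V$ must vanish, while the same two graphs with $h_u^\dagger$ in place of $h_d$ give $a_u^2\int_k(1+k^2)\Delta_0^3=a_u^2\int_k\Delta_0^2$, the supersymmetric wave-function factor.

The kinetic mixing is removed by $h_u\to h_u-\frac12Zh_d^\dagger$ and $h_d^\dagger\to h_d^\dagger-\frac12Zh_u$. The wrong-Higgs coupling becomes $V-\frac12Z={\cal O}(x^4)$, as \eqref{eq:rescale} requires.

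\end{document}
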